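\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newtheorem{remark}{Remark}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Ex}{\mathbb{E}}

\title{On largest regular subgraphs of regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\delta_k(r)$ be the least number such that every simple $r$-regular graph $G$ has a $k$-regular subgraph missing at most $\delta_k(r)|V(G)|$ vertices. For odd $k\geq3$ and $r\geq 2k$ we prove that $\delta_k(r)=\frac{1}{r+1}$ if $r$ is even, and $\delta_k(r)=\frac{r-k}{(r+1)^2}$ if $r$ is odd. For fixed even $k$ and odd $r\to\infty$ we prove that $\delta_k(r)=(1+o(1))r^{-2}$. These results give a sharp answer to a question of Alon and Mubayi, and imply two conjectures of Sivashankar.
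\end{abstract}

\section{Introduction}

All graphs below are finite and undirected. A \emph{graph} may have parallel edges, a \emph{pseudo-graph} may also have loops, and a \emph{simple} graph has neither. Every edge has two ends, so a loop adds two to the degree of its vertex.

When the pseudo-graph is clear from the context, we write $V$ for its vertex set, $n$ for its order, $d(v)$ for the degree of $v$ and $\Delta$ for the maximum degree. For $U\subseteq V$, the numbers of edges with both ends and with exactly one end in $U$ are $e(U)$ and $\partial(U)$. The number of edges between disjoint sets $U,U'$ is $e(U,U')$. A set is \emph{odd} if its size is odd. A function on $V$ is extended to subsets of $V$ by summation.

An \emph{$f$-factor} is a spanning subgraph in which each vertex $v$ has degree $f(v)$. The oldest result on factors is the following.

\begin{theorem}[Petersen \cite{Petersen}]\label{Petersen}
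If $k\leq r$ and both numbers are even, then every $r$-regular pseudo-graph has a $k$-factor.
\end{theorem}

For other parities a $k$-factor need not exist, and one may ask how many vertices have to be given up. Define
\[
u_k(G)=\min\{|V(G)|-|V(R)|: R\text{ is a $k$-regular subgraph of }G\},
\]
where $R$ may be empty and need not be induced, and let
\[
\delta_k(r)=\sup\left\{\frac{u_k(G)}{|V(G)|}: G\text{ is a simple $r$-regular graph}\right\}.
\]
Alon and Mubayi \cite[Conjecture 3.1]{Alon} asked whether $\delta_k(r)\to0$ for every fixed $k$.

The case $k=1$ concerns maximum matchings. Here $\delta_1(r)=\frac1{r+1}$ for even $r$ by Vizing's theorem \cite{Vizing}, and $\delta_1(r)=\frac{r-1}{(r+1)^2}$ for odd $r$; see \cite{OW1,OW2}.

For $k=2$ the question was answered by Alon \cite{Alon}. Choi, Kim, Kostochka, Park and West \cite{Choi} proved that $\delta_2(3)=\frac16$, and Sivashankar \cite{Siv} proved that $\delta_2(r)=\frac{1}{r^2-3}$ for all odd $r\geq3$.

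For general $k$ an affirmative answer was obtained only recently, also in \cite{Siv}, with the bound $\delta_k(r)=O(k/\sqrt r)$. That paper announces the improvements $O(\sqrt{k/r})$ and, for fixed even $k$, $O_k(\log r/r)$. It ends with two conjectures.

\begin{conjecture}[{\cite[Conjecture 5.1]{Siv}}]\label{ConjEven}
For fixed even $k\geq4$, $\delta_k(r)=\Theta_k(r^{-2})$ as $r\to\infty$ through odd integers.
\end{conjecture}

\begin{conjecture}[{\cite[Conjecture 5.2]{Siv}}]\label{ConjOdd}
For fixed odd $k\geq3$, $\delta_k(r)=\Theta_k(r^{-1})$ as $r\to\infty$.
\end{conjecture}

Our aim is to prove both conjectures with the best constants. Theorem \ref{MainOdd} gives the exact value of $\delta_k(r)$ for all odd $k\geq3$ and $r\geq2k$. Theorem \ref{MainEven} gives its asymptotic value for all even $k$.

A related construction appears in the work of Mkrtchyan, Petrosyan and Vardanyan \cite{MPV} on disjoint matchings. They remove a suitable matching from a cubic graph, regard what is left as a subdivision of a cubic pseudo-graph on the unsaturated vertices, and carry out their inductions in that pseudo-graph. We form a similar pseudo-graph, with a regular subgraph in place of the matching and with alternating trails in place of the subdivided edges.

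Two other papers contain closely related reductions. Sivashankar \cite{Siv} enlarges a regular subgraph by means of a sparse simple graph on the uncovered vertices, whose edges are randomly sampled alternating paths. McCarty \cite{McCarty} replaces one side of a cut by edges that represent trails, in her proof of a conjecture of M\'a\v{c}ajov\'a and \v{S}koviera \cite{MS} on Eulerian regular graphs.

\section{Some auxiliary results}

Suppose that some edges of a pseudo-graph are coloured red and blue, and that at each vertex we have chosen some disjoint pairs, each consisting of a red end and a blue end. By following the pairs, we split the coloured edges into alternating trails. Some of them close up through a pair. The others begin and finish with an unpaired end, and we call them \emph{links}. The two unpaired ends of a link may lie at the same vertex.

\begin{remark}\label{Switch}
If we \emph{switch} a link, that is, interchange the two colours on it, then every pair still has one red and one blue end. So red degrees change only through the two unpaired ends of the link.
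\end{remark}

For a pseudo-graph $H$ with $\Delta\leq r$ put $D_r(H)=rn-2|E(H)|$. When $r$ is understood, we write
\[
\df(v)=r-d(v),\qquad c(U)=\partial(U)+\df(U)=r|U|-2e(U).
\]
Thus $c(V)=D_r(H)$ and $c(U)\equiv r|U|\pmod 2$. The number $c(U)$ is the same in all induced subgraphs that contain $U$.

\begin{proposition}\label{Size}
Let $U$ be an odd set with $\partial(U)<r$ in a simple $r$-regular graph. Then $|U|\geq r+1$. If $r$ is odd, then $|U|\geq r+2$ and $\partial(U)\geq1$.
\end{proposition}

\begin{proof}
If $1\leq|U|\leq r$, then $\partial(U)\geq|U|(r+1-|U|)\geq r$. The rest follows by parity.
\end{proof}

Let $f$ be a non-negative integer function on $V$. For disjoint $X,Y\subseteq V$ we always use the notation
\[
W=V\setminus(X\cup Y),\qquad a=2e(X)+e(X,W),\qquad b=2e(Y)+e(Y,W).
\]
Counting the ends of edges in $X$ and in $Y$, we get
\begin{equation}\label{ab}
b-a=d(Y)-d(X).
\end{equation}
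A component $K$ of $H[W]$ is \emph{$f$-odd} if $f(K)+e(K,X)$ is odd. Let $o$ be the number of such components, and put
\[
\eta=\eta_f(X,Y)=f(Y)-f(X)+a-o.
\]

\begin{theorem}[Tutte \cite{Tutte}, Lov\'asz \cite{Lov70}; see also \cite{AK}]\label{Tutte}
We always have $\eta_f(X,Y)\equiv f(V)\pmod2$. A pseudo-graph has an $f$-factor if and only if $\eta_f(X,Y)\geq0$ for all disjoint $X,Y$. Moreover, in a graph, the minimum of $f(V)-2|E(F)|$ over the spanning subgraphs $F$ with $d_F\leq f$ equals the maximum of $-\eta_f(X,Y)$.
\end{theorem}

When $f(V)$ is even, it is therefore enough to verify that $\eta>-2$. The next estimate will be used for this three times.

\begin{proposition}\label{Count}
Let $\Delta\leq r$, and let $f$ be odd at every vertex of $W$. Suppose that $H[W]$ has $\omega$ components of odd order, each satisfying $c(K)\geq\lambda$. Let
\[
\gamma\geq d(Y)-d(X)+\df(W).
\]
Then there is an integer $\alpha\geq0$ such that
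\[
a-o\geq\alpha-\omega,\qquad \alpha\geq-\gamma,\qquad 2\alpha\geq\lambda\omega-\gamma .
\]
One may always take $\gamma=r(|Y|-|X|)+c(V)$.
\end{proposition}

\begin{proof}
Let $K_1,\dots,K_\omega$ be the components of odd order, and let $o'$ be the number of $f$-odd components of even order. Put $\alpha=a-o'$. The first inequality holds since $o\leq\omega+o'$.

If $K$ is counted by $o'$, then $e(K,X)$ is odd and $c(K)$ is even. So both $e(K,X)$ and $c(K)-e(K,X)$ are at least one. In particular, $\alpha\geq\sum_i e(K_i,X)\geq0$. Summing $c(K)-e(K,X)=e(K,Y)+\df(K)$ over all components and using (\ref{ab}), we obtain
\[
o'+\sum_{i}\bigl(c(K_i)-e(K_i,X)\bigr)\leq b+\df(W)\leq a+\gamma .
\]
The sum over $i$ is non-negative, and it is also at least $\lambda\omega-\alpha$. This gives the other two inequalities. Finally,
\[
d(Y)-d(X)+\df(W)=r(|Y|-|X|)-\df(Y)+\df(X)+\df(W),
\]
which proves the last statement.
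\end{proof}

We need two more known theorems.

\begin{theorem}[Lov\'asz \cite{Lov76}, Cherkassky \cite{Cher}]\label{LC}
Let $T$ be a set of vertices of a graph in which all vertices outside $T$ have even degree. For $t\in T$ let $\kappa(t)=\min\{\partial(U):U\cap T=\{t\}\}$. Then there is a system of edge-disjoint paths, each with two distinct ends in $T$ and no inner vertex in $T$, such that every $t\in T$ is an end of exactly $\kappa(t)$ paths.
\end{theorem}

\begin{theorem}[Olson \cite{Olson}]\label{Olson}
If $p$ is a prime power, then every sequence of more than $(p-1)m$ elements of $(\mathbb Z/p\mathbb Z)^m$ has a non-empty subsequence with sum zero.
\end{theorem}

\section{Largest regular subgraphs and uncovered vertices}

This section treats subgraphs whose degree is half of the maximum degree. In this case almost all ends of edges at covered vertices can be paired, and so the pseudo-graph on the uncovered vertices is almost regular. Theorem \ref{Olson} is applied to it in the way introduced by Alon, Friedland and Kalai \cite{AFK}.

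\begin{lemma}\label{Augment}
Let $p\geq2$ be a power of two, and let $H$ be a graph with $\Delta\leq2p$. Then $u_p(H)\leq3D_{2p}(H)$.
\end{lemma}

\begin{proof}
Put $D=D_{2p}(H)$ and $\df(v)=2p-d(v)$. Let $R$ be a $p$-regular subgraph of largest order, and let $S=V\setminus V(R)$. Colour the edges of $R$ red and all other edges blue. A vertex $v$ of $R$ has $p$ red ends and $p-\df(v)$ blue ones. Pair each of these blue ends with a red end. This leaves unpaired $2p|S|-\df(S)$ blue ends in $S$ and $\df(V\setminus S)$ red ends outside $S$.

Let $H_0$ be the pseudo-graph on $S$ that has one edge for each link with both ends in $S$, joining these ends. Then
\[
\Delta(H_0)\leq2p,\qquad 2|E(H_0)|\geq2p|S|-D.
\]
Observe that $H_0$ has no non-empty $p$-regular subgraph. Indeed, by Remark \ref{Switch}, switching the links of such a subgraph would enlarge $R$. In particular, each vertex of $H_0$ has fewer than $p/2$ loops.

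Let $F$ be a maximum matching of $H_0$, and let $I$ be the set of unsaturated vertices of degree $2p$. Each vertex of $I$ sends more than $p$ edges to $V(F)$, so $|I|\leq4|F|$. Delete $F$ and one edge at each vertex of $I$. The number of deleted edges is at most
\[
|F|+|I|\leq\tfrac56(2|F|+|I|)\leq\tfrac56|S|,
\]
and all degrees are now less than $2p$.

Assign to each remaining edge $vw$ the vector $\mathbf 1_v+\mathbf 1_w\in(\mathbb Z/p\mathbb Z)^S$. A non-empty set of edges with sum zero would form a $p$-regular subgraph. Hence Theorem \ref{Olson} gives
\[
p|S|-\tfrac12D-\tfrac56|S|\leq(p-1)|S|,
\]
that is, $|S|\leq3D$.
\end{proof}

\section{Systems of paths and halving of degrees}

In Lemma \ref{Augment} each unit of $D_{2p}(H)$ may cost three vertices. We now show that, for a large degree bound $M$, about $M$ units of $D_M(H)$ are needed to lose one vertex. We halve the degrees many times. The first two halvings collect the deficiency at few vertices. The later ones make most of these vertices either nearly isolated or nearly of full degree.

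Recall that a bipartite graph with even degrees decomposes into even cycles. So it has a \emph{balanced} colouring, in which each vertex meets equally many red and blue edges.

\begin{lemma}\label{Collect}
Let $B$ be a bipartite graph with parts $A,A'$ and $\Delta\leq2h$, where $h$ is a positive integer. Put $\df(v)=2h-d(v)$. Then $B$ has a spanning subgraph $R$ such that
\begin{enumerate}
\item[(1)] $\Delta(R)\leq h$ and $|E(R)|\geq|E(B)|/2$;
\item[(2)] every vertex of $A'$ with degree $2h$ in $B$ has degree $h$ in $R$;
\item[(3)] at most $\df(A)/h$ vertices of $A$ have degree less than $h$ in $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add a vertex $s$, joined to each $v\in A$ by $\df(v)$ edges, and a vertex $t$, joined to each $v\in A'$ by $\df(v)$ edges. The new graph $B^+$ is bipartite, with parts $A\cup\{t\}$ and $A'\cup\{s\}$. In this proof $\partial$ refers to $B^+$.

For $U\subseteq V(B)$, with complement $\overline U$ in $B^+$, we have
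\begin{equation}\label{balance}
2h\bigl(|U\cap A|-|U\cap A'|\bigr)=e(U\cap A,\overline U)-e(U\cap A',\overline U).
\end{equation}
Call $U\subseteq V(B)$ \emph{light} if $\partial(U)<2h$. By (\ref{balance}), a light set has equally many vertices in $A$ and $A'$. Let $A_0$ consist of the vertices of $A$ that lie in no light set. Call $S\subseteq A_0$ \emph{admissible} if $\partial(Q)\geq d(s)$ for every set $Q$ that contains $s$ and avoids $S\cup\{t\}$.

\begin{claim}
The set $A_0$ is admissible.
\end{claim}

\begin{proof}
Among the sets containing $s$ and avoiding $A_0\cup\{t\}$, choose $Q$ with $\partial(Q)$ minimum, and let $U=Q\setminus\{s\}$. Suppose that $\partial(Q)<d(s)$. Then more than half of the edges leaving $U$ go to $s$. All of these start in $A$, so (\ref{balance}) gives $|U\cap A|>|U\cap A'|$.

Each $v\in U\cap A$ lies in a light set $N$, and $N$ avoids $A_0\cup\{t\}$. Hence $\partial(Q\cup N)\geq\partial(Q)$, and submodularity gives $\partial(Q\cap N)\leq\partial(N)$. Thus $U\cap A$ can be covered by light subsets of $U$. Take such a cover with the least sum of sizes. For any two of its members $N,N'$ we have
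\[
\partial(N\setminus N')+\partial(N'\setminus N)\leq\partial(N)+\partial(N'),
\]
so one of the two differences is light. By the choice of the cover, its members are pairwise disjoint. Therefore $|U\cap A|\leq|U\cap A'|$, a contradiction.
\end{proof}

Let $S$ be a minimal admissible set, and apply Theorem \ref{LC} to $T=S\cup\{s,t\}$. We have $\kappa(s)=d(s)$, and $\kappa(v)=2h$ for $v\in S$ because $S\subseteq A_0$.

Each $v\in S$ is joined to $s$ by more than $h$ paths of the system. Otherwise we could continue these paths along distinct paths from $v$ to $T\setminus\{s,v\}$. We would then have $d(s)$ edge-disjoint trails from $s$ to $T\setminus\{s,v\}$, and $S\setminus\{v\}$ would be admissible. Consequently
\[
h|S|\leq d(s)=\df(A).
\]

Colour each path alternately, so that its edges at $s$ and $t$, if any, are blue. This is possible since a path from $s$ to $t$ has odd length. The edges outside the paths form a graph in which all vertices other than $t$, and hence also $t$, have even degree. Give this graph a balanced colouring. Let $R$ consist of the red edges of $B$.

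Every vertex outside $T$ meets $h$ red edges of $B^+$, and no edge at $s$ is red. This proves (2) and (3). A path from $s$ to $S$ has odd length and so ends in blue. Thus the vertices of $S$ have red degree less than $h$, and $\Delta(R)\leq h$.

The other paths ending in $S$ have even length, and each has at least as many red as blue ends in $S$. So among the edges of $B^+$ incident to $A$, the blue ones outnumber the red ones by at most $d(s)$. Removing the $d(s)$ blue edges at $s$ leaves exactly $E(B)$, and (1) follows.
\end{proof}

To pass from a graph $H$ to a bipartite graph, orient $H$ so that the in-degree and out-degree of each vertex differ by at most one. Replace each vertex $v$ by $v^+$ and $v^-$, and each arc $vw$ by an edge $v^+w^-$. We call the result a \emph{double} of $H$. Its parts are denoted by $V^+,V^-$, and its edges are identified with those of $H$.

For $0\leq y\leq1$ put
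\[
\mu(y)=\min\{y,1-y\},\qquad \varphi(y)=\sqrt{y(1-y)},
\]
so that $\mu\leq\varphi\leq\sqrt\mu$.

\begin{lemma}\label{Halve}
Let $H$ be a graph with $\Delta\leq M$, where $M$ is a positive multiple of $4$. Then $H$ has a random spanning subgraph $H'$ with $\Delta(H')\leq M/2$ and the following property. For every vertex $v$, the numbers $y=d_H(v)/M$ and $y'=2d_{H'}(v)/M$ satisfy
\[
\Ex y'=y,\qquad \Ex\varphi(y')\leq2^{-1/64}\varphi(y).
\]
\end{lemma}

\begin{proof}
Let $B$ be a double of $H$, so $\Delta(B)\leq M/2$. For $x\in V(B)$ let $m(x)$ be the distance from $d_B(x)$ to the nearest multiple of $M/2$. Then $d_B(x)+m(x)$ is even. Since the degrees of $v^+$ and $v^-$ differ by at most one, $m(v^+)+m(v^-)=M\mu(y)$.

Join each $x$ to a new vertex $x^*$ by $m(x)$ edges, and let $T$ be the set of new vertices. If $x\in U\subseteq V(B)$, then
\[
|d_B(U\cap V^+)-d_B(U\cap V^-)|\leq\partial_B(U).
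\]
By the triangle inequality for the distance to the multiples of $M/2$,
\[
m(x)\leq\partial_B(U)+m(U\setminus\{x\}).
\]
The right-hand side counts the edges leaving $U\cup\{x^*\}$. Hence $\kappa(x^*)=m(x)$. Apply Theorem \ref{LC} and delete $T$. We get edge-disjoint paths in $B$, each with distinct ends, such that every $x$ is an end of exactly $m(x)$ of them. The remaining edges of $B$ form a graph with even degrees, and we give it a balanced colouring.

Identify red with $+1$ and blue with $-1$. Choose a colour $\chi(v)$ for each $v\in V(H)$ and one end of each path, all uniformly and independently. Colour each path alternately, starting with $\chi(v)$ at its chosen end $v^{\pm}$. Let $H'$ consist of the red edges.

Fix $v$ and write $\mu=\mu(y)$. Let $\xi_1,\dots,\xi_{M\mu}$ be the colours of the ends of paths at $v^+$ and $v^-$. Then
\[
y'-y=\frac1M\sum_i\xi_i .
\]
So $|y'-y|\leq\mu$, which gives $\Delta(H')\leq M/2$. By symmetry, $\Ex y'=y$.

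A path from $v^+$ to $v^-$ has odd length, so both of its ends get the colour $\chi(v)$. For any other path ending at $v^\pm$ we have $\Ex[\xi_i\chi(v)]=\frac12$. Hence $\Ex[(y'-y)\chi(v)]\geq\mu/2$, and therefore
\[
\Ex(y'-y)^2\geq\mu^2/4.
\]
If $\mu=0$, then $y'=y$ and we are done. Otherwise, on the interval $(y-\mu,y+\mu)$ we have $\varphi''=-\frac14\varphi^{-3}\leq-\frac14(2\mu)^{-3/2}$. Taylor's formula yields
\[
\Ex\varphi(y')\leq\varphi(y)-\frac{\mu^2/4}{8(2\mu)^{3/2}}
=\varphi(y)-\frac{\sqrt\mu}{64\sqrt2}
\leq\Bigl(1-\frac1{64\sqrt2}\Bigr)\varphi(y).
\]
The last factor is less than $2^{-1/64}$, since $1/\sqrt2>\ln2$.
\end{proof}

\begin{lemma}\label{Sharp}
Let $p\geq2$ and $M\geq8p$ be powers of two, and let $H$ be a graph with $\Delta\leq M$. Then
\[
u_p(H)\leq\left(1+13p\Bigl(\frac{8p}{M}\Bigr)^{1/64}\right)\frac{D_M(H)}{M}.
\]
\end{lemma}

\begin{proof}
Put $\tau=D_M(H)/M$. In a double of $H$, each part has total deficiency $M\tau/2$ with respect to the degree $M/2$. Apply Lemma \ref{Collect} with $A=V^+$ and $h=M/4$. In the resulting graph at most $2\tau$ vertices of $V^+$ have degree less than $M/4$, and each part has total deficiency at most $M\tau/4$ with respect to $M/4$. Apply the lemma to this graph with $A=V^-$ and $h=M/8$. Now at most $2\tau$ vertices of each part have degree less than $M/8$.

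Returning to $H$, we get a spanning subgraph $H_0$ with $\Delta(H_0)\leq M/4$ and at least a quarter of the edges, in which at most $4\tau$ vertices have degree less than $M/4$. So the numbers $y^0_v=4d_{H_0}(v)/M$ satisfy
\[
\sum_v(1-y^0_v)\leq\tau,\qquad\sum_v\varphi(y^0_v)\leq2\tau.
\]
Starting from $H_0$, apply Lemma \ref{Halve} successively $\log_2(M/(8p))$ times. We obtain a random subgraph $H_1$ with $\Delta(H_1)\leq2p$, for which the numbers $y_v=d_{H_1}(v)/(2p)$ satisfy
\begin{equation}\label{expect}
\Ex\sum_v(1-y_v)\leq\tau,\qquad
\Ex\sum_v\mu(y_v)\leq\Ex\sum_v\varphi(y_v)\leq2\tau\Bigl(\frac{8p}M\Bigr)^{1/64}.
\end{equation}
Let $S=\{v:y_v<1/2\}$. Then $|S|\leq\sum_v(1-y_v)+\sum_v\mu(y_v)$ and
\[
D_{2p}(H_1-S)\leq2p\sum_{v\notin S}(1-y_v)+2p\sum_{v\in S}y_v=2p\sum_v\mu(y_v).
\]
By Lemma \ref{Augment}, every outcome satisfies
\[
u_p(H)\leq|S|+u_p(H_1-S)\leq\sum_v(1-y_v)+(6p+1)\sum_v\mu(y_v).
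\]
It remains to take expectations and to use (\ref{expect}) and $2(6p+1)\leq13p$.
\end{proof}

\section{Odd sets and factors}

We turn to subgraphs of odd degree, and begin with two sufficient conditions for a factor. In this section and the next one, $k\geq3$ is odd, $r\geq2k$, and $H$ is a pseudo-graph with $\Delta\leq r$. Note that
\begin{equation}\label{range}
2\leq\frac rk\leq r-2k+2,
\end{equation}
where the second inequality is equivalent to $(k-1)(r-2k)\geq0$.

\begin{lemma}\label{EvenOrder}
Let $H$ have even order, and let $r/k\leq\lambda\leq r$. Suppose that
\begin{enumerate}
\item[(a)] $c(U)\geq\lambda$ for every odd set $U$;
\item[(b)] $c(V)<2\lambda$ and $c(V)\leq\lambda+r-2k$.
\end{enumerate}
Then $H$ has a $k$-factor.
\end{lemma}

\begin{proof}
Take $f=k$ and disjoint $X,Y$, and put $\sigma=|Y|-|X|$. We must show that $\eta>-2$. Proposition \ref{Count} gives $\alpha\geq0$ with
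\begin{equation}\label{three}
\eta\geq k\sigma+\alpha-\omega,\qquad
\alpha\geq-r\sigma-c(V),\qquad
2\alpha\geq\lambda\omega-r\sigma-c(V).
\end{equation}

Case 1: $\sigma\geq0$.

Here $\omega\leq(2\alpha+r\sigma+c(V))/\lambda<\alpha+k\sigma+2$, so $\eta>-2$.

Case 2: $\sigma<0$ and $\omega\geq1$.

The first and third inequalities of (\ref{three}) give
\begin{equation}\label{negative}
2\eta\geq(r-2k)|\sigma|+(\lambda-2)\omega-c(V).
\end{equation}
By (b), the right-hand side is at least $-2$.

Case 3: $\sigma<0$ and $\omega=0$.

Now $|W|$ is even, so $\sigma$ is even and $|\sigma|\geq2$. The first two inequalities of (\ref{three}) give
\[
\eta\geq(r-k)|\sigma|-c(V)\geq2(r-k)-(\lambda+r-2k)=r-\lambda\geq0.\qedhere
\]
\end{proof}

\begin{lemma}\label{OneEdge}
Let $H$ have odd order. Suppose that $c(V)<r/k$, and that $c(U)\geq r/k$ for every odd set $U\neq V$. Then
\begin{enumerate}
\item[(1)] $c(V)\leq r-2k$;
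\item[(2)] for every vertex $w$, some spanning subgraph of $H$ has degree $k-1$ at $w$ and degree $k$ elsewhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from (\ref{range}), since $c(V)\equiv r\pmod2$.

For (2), let $f$ be the required degree function. The pseudo-graph $H$ is connected, since otherwise it would have a component $K\neq V$ of odd order with $c(K)\leq c(V)$. Hence $\eta_f(\emptyset,\emptyset)=0$.

Let $X\cup Y\neq\emptyset$, and put $\sigma=|Y|-|X|$. For the constant function $k$, the inequalities (\ref{three}) hold with $\lambda=r/k$. If $\sigma\geq0$, they give $\omega<\alpha+k\sigma+1$, and so $\eta_k(X,Y)>-1$. If $\sigma<0$, they give (\ref{negative}), and so $\eta_k(X,Y)\geq0$ by statement (1). As $\eta_k(X,Y)$ is odd, it is at least $1$. Changing one value of the degree function by one changes $\eta$ by one. Thus $\eta_f(X,Y)\geq0$, and Theorem \ref{Tutte} applies.
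\end{proof}

\section{The vertex-deletion lemma}

For odd $k$, a $k$-regular subgraph of a pseudo-graph of odd order must miss a vertex. The lemma of this section gives conditions under which it need miss only one.

In a $2\ell$-regular, $2\ell$-edge-connected graph of odd order with $k\leq\ell$, any vertex can be the missing one, by a theorem of Katerinis \cite{Kat}. Under our hypotheses the vertex has to be chosen. The case $r=2k$ of the lemma follows from McCarty's theorem \cite[Corollary 1.2]{McCarty} that a connected $2k$-regular graph of odd order decomposes into $k$ odd closed trails through a common vertex.

We find the vertex by passing to ever smaller odd sets. Each such step increases $c$. Whenever $c$ would exceed $r-2k$, we bring it back to this value by adding edges that represent links through the discarded part.

\begin{lemma}\label{Key}
Let $H$ have odd order, and suppose that
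\begin{enumerate}
\item[(a)] $c(V)\leq r-2k$;
\item[(b)] $c(U)>c(V)$ and $c(U)\geq r/k$ for every odd set $U\neq V$.
\end{enumerate}
Then $H-v$ has a $k$-factor for some vertex $v$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$ the empty subgraph will do. Let $n\geq3$. Among the odd sets other than $V$, choose $U$ with $\lambda=c(U)$ minimum and, subject to this, with $|U|$ minimum. A single vertex has $c\leq r$, so $r/k\leq\lambda\leq r$. By the choice of $U$ and by parity,
\begin{equation}\label{inner}
c(U')\geq\lambda+2\quad\text{for every odd set }U'\subsetneq U.
\end{equation}
Put $Z=V\setminus U$. Then $|Z|$ is even and $c(Z)=\partial(U)+\df(Z)\leq\lambda+c(V)$. By (a), (b) and Lemma \ref{EvenOrder}, $H[Z]$ has a $k$-factor $F_0$.

If $\lambda\leq r-2k$, then $H[U]$ satisfies (a) and (b). We apply the induction hypothesis to it and add $F_0$. So, as $\lambda\equiv r\pmod2$, we may assume that
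\[
\lambda=r-2k+2j,\qquad1\leq j\leq k.
\]

\begin{claim}\label{Second}
There is a subgraph $F_1$ of $H$ that has degree $k$ at each vertex of $Z$, no edge inside $U$, and exactly $2j$ edges between $Z$ and $U$.
\end{claim}

\begin{proof}
Delete the edges inside $U$, and identify $U$ to a single vertex $w$. Its degree is $\partial(U)=\lambda-\df(U)\leq r$. We need an $f$-factor of the new pseudo-graph, where $f(w)=2j$ and $f=k$ on $Z$. The sum of the values of $f$ is even, so it suffices to show that $\eta_f(X,Y)\geq-1$ for all $X,Y$.

The subgraph $F_0$ is an $f_0$-factor, where $f_0(w)=0$ and $f_0=k$ on $Z$. If $w\notin X$, then $\eta_f(X,Y)\geq\eta_{f_0}(X,Y)\geq0$. So let $w\in X$, and put $\sigma=|Y|-|X\setminus\{w\}|$. With $\df$ and $c$ still referring to $H$, we have
\[
d(Y)-d(X)+\df(W)\leq r\sigma+\df(Z)-d(w)=r\sigma+c(V)-\lambda\leq r\sigma-2j.
\]
Proposition \ref{Count} therefore gives $\alpha\geq0$ with
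\[
\eta\geq k\sigma-2j+\alpha-\omega,\qquad
\alpha\geq2j-r\sigma,\qquad
2\alpha\geq\lambda\omega-r\sigma+2j.
\]
Also $\omega\equiv|W|\equiv\sigma\pmod2$, because $|Z|$ is even.

Case 1: $\omega<\sigma$.

Then $\omega\leq\sigma-2$, so $\sigma\geq2$ and $\eta\geq(k-1)(\sigma-2)+2(k-j)\geq0$.

Case 2: $\omega\geq\sigma$ and $\omega=0$.

Then $\sigma\leq0$, and the first two inequalities give $\eta\geq(r-k)|\sigma|\geq0$.

Case 3: $\omega\geq\sigma$ and $\omega\geq1$.

The first and third inequalities, with $\lambda=r-2k+2j$, give
\[
2\eta\geq(r-2k)(\omega-\sigma)+(2j-2)\omega-2j\geq-2.\qedhere
\]
\end{proof}

Take $F_1$ from Claim \ref{Second}. Colour $E(F_0)\setminus E(F_1)$ red and $E(F_1)\setminus E(F_0)$ blue. Each vertex of $Z$ has equally many red and blue ends, and we pair all of them. Exactly $2j$ ends stay unpaired, and they are blue and lie in $U$. So we get $j$ links, each with both ends in $U$ and all inner vertices in $Z$.

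Form $H'$ from $H[U]$ by adding, for each link, an edge or a loop that joins its ends. Each new end replaces an edge to $Z$, so $\Delta(H')\leq r$. Write $c'$ for the function $c$ of $H'$. Then $c'(U)=\lambda-2j=r-2k$. By (\ref{inner}) and (\ref{range}), every odd set $U'\subsetneq U$ has
\[
c'(U')\geq\lambda+2-2j=r-2k+2\geq r/k.
\]
Thus $H'$ satisfies (a) and (b). By induction, $H'-v$ has a $k$-factor $F'$ for some $v\in U$.

Start with $F_0\cup F'$. For each new edge in $F'$, remove this edge, remove the red edges of its link, and insert the blue edges of its link. The links are edge-disjoint, and by Remark \ref{Switch} no degree changes. The result is a $k$-factor of $H-v$.
\end{proof}

\section{The main results}

We first treat odd $k$. The plan is to contract a maximal family of disjoint minimal odd sets with few outgoing edges. In the contracted graph we find a subgraph that has degree $k$ at all ordinary vertices, and degree zero or one at the contracted ones. A set that receives an edge is covered completely by Lemma \ref{OneEdge}. A set that receives none loses one vertex by Lemma \ref{Key}. Tutte's condition is checked by weighting the edges, as is customary for regular graphs (compare \cite{BSW}).

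\begin{theorem}\label{MainOdd}
Let $k\geq3$ be odd and $r\geq2k$. Then
\[
\delta_k(r)=
\begin{cases}
\dfrac1{r+1}&\text{if $r$ is even,}\\[2ex]
\dfrac{r-k}{(r+1)^2}&\text{if $r$ is odd.}
\end{cases}
\]
\end{theorem}

\begin{proof}
Denote the right-hand side by $\rho$. The inequality $\delta_k(r)\geq\rho$ is known and is recalled in Remark \ref{Examples}. Let $G$ be a simple $r$-regular graph of order $n$. We prove that $u_k(G)\leq\rho n$.

Call an odd set $C$ \emph{thin} if $\partial(C)<r/k$. Let $\mathcal C$ be a maximal family of pairwise disjoint, inclusion-minimal thin sets. Let $Z$ be the set of vertices outside its members. Then $Z$ contains no thin set. Obtain $G^*$ from $G$ by deleting the edges inside each $C\in\mathcal C$ and identifying $C$ to a vertex, which we call \emph{contracted}.

Let $q$ be the largest integer with $q\leq\rho n$ and $q\equiv n\pmod2$. We have $q\geq0$: if $n$ is odd, then $r$ is even and $\rho n\geq1$. Obtain $G^+$ from $G^*$ by adding a vertex $z$ with $q$ loops and one edge to each contracted vertex. Put $f=k$ on $Z$, $f=1$ on the contracted vertices, and $f(z)=q$. The sum of the values of $f$ is even.

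\begin{claim}\label{Global}
The pseudo-graph $G^+$ has an $f$-factor.
\end{claim}

\begin{proof}
We show that $\eta_f(X,Y)>-2$ for all $X,Y$. Suppose that we move a vertex $x$ with $\ell$ loops from $X$ to $W$. Then $a$ drops by at least $2\ell+e(x,W)$, and $o$ drops by at most $e(x,W)$. So $\eta$ grows by at most $f(x)-2\ell$. If $x$ is contracted or $x=z$, this is at most one, and by parity $\eta$ does not grow. Hence we may assume that $X\subseteq Z$.

Put $\theta=k/r\leq\frac12$ and $Y_0=Y\setminus\{z\}$. For the rest of this proof, edges are counted in $G^*$. In particular, $a$ and $b$ refer to the pair $(X,Y_0)$ in $G^*$. This does not alter $a$, since $z$ has no neighbour in $X$. Every vertex $x$ of $G^*$ has $f(x)\geq\theta d(x)$, with equality on $Z$. By (\ref{ab}),
\[
f(Y_0)-f(X)+a\geq\theta b+(1-\theta)a\geq\sum_Kg(K),
\]
where $K$ runs over the components of $G^+[W]$ and
\[
g(K)=\theta\,e(K,Y_0)+(1-\theta)\,e(K,X).
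\]

Let $K$ be an $f$-odd component with $z\notin K$, and let $\widehat K$ be the corresponding subset of $V(G)$. Then $|\widehat K|\equiv f(K)\pmod2$ and $\partial_G(\widehat K)=e(K,X)+e(K,Y_0)$. If $e(K,X)\geq2$, then $g(K)\geq1$. If $e(K,X)=1$, then $|\widehat K|$ is even, so $\partial_G(\widehat K)$ is even. Then $e(K,Y_0)\geq1$, and again $g(K)\geq1$. If $e(K,X)=0$, then $\widehat K$ is odd and $g(K)=\theta\,\partial_G(\widehat K)$. Thus $g(K)\geq1$, unless $e(K,X)=0$ and $\widehat K$ is thin. Call the latter components \emph{exceptional}.

Case 1: $z\in W$.

All contracted vertices of $W$ lie in the component of $z$. The other components are subsets of $Z$, so none of them is exceptional. Hence $\eta\geq-1$.

Case 2: $z\in Y$.

Let $K_1,\dots,K_N$ be the exceptional components. Then $\eta\geq q-\sum_i(1-g(K_i))$. As $q>\rho n-2$, it suffices to bound the last sum by $\rho n$.

If $r$ is even, the sum is at most $N$, and $N\leq n/(r+1)$ by Proposition \ref{Size}.

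If $r$ is odd, each $\widehat K_i$ has at least $r+2$ vertices and at least one outgoing edge. These edges end in vertices of $G$ represented by $Y_0$, so there are at least $N/r$ such vertices. Hence $n\geq N(r+2+1/r)=N(r+1)^2/r$, and the sum is at most
\[
N(1-\theta)\leq\frac{r-k}{(r+1)^2}\,n.\qedhere
\]
\end{proof}

Take an $f$-factor from Claim \ref{Global}, and keep those of its edges that come from $G$. Each vertex of $Z$ meets $k$ kept edges. Each $C\in\mathcal C$ meets at most one, and at most $q$ members of $\mathcal C$ meet none.

By the minimality of $C$, the graph $G[C]$ satisfies the hypotheses of Lemma \ref{OneEdge}. By statement (1) of that lemma, it also satisfies those of Lemma \ref{Key}. If a kept edge ends at $w\in C$, add the subgraph given by Lemma \ref{OneEdge}(2). Otherwise add the subgraph given by Lemma \ref{Key}. We obtain a $k$-regular subgraph of $G$ that misses at most $q\leq\rho n$ vertices.
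\end{proof}

\begin{remark}\label{Examples}
The lower bounds in Theorems \ref{MainOdd} and \ref{MainEven} were observed in \cite{Siv}. For odd $k$ and even $r$ take $K_{r+1}$, which has odd order.

For odd $r$ the examples are graphs of O and West \cite{OW1}. Let $L$ be obtained from $K_{r+2}$ by deleting the edges of a path of length two and of a perfect matching on the other vertices. It has one vertex of degree $r-1$, and the rest have degree $r$. Take a tree with $t$ inner vertices, all of degree $r$, and identify each leaf with the vertex of degree $r-1$ in its own copy of $L$. The resulting graph is $r$-regular and has $(r^2-3)t+2(r+2)$ vertices.

If $k$ is odd, take $t=1$, so that $n=(r+1)^2$. A $k$-regular subgraph avoids at least $r-k$ edges of the tree, and by parity it misses a vertex in each of the corresponding copies of $L$. If $k$ is even, a $k$-regular subgraph contains no bridge, so it misses all $t$ inner vertices. Letting $t\to\infty$ gives $\delta_k(r)\geq1/(r^2-3)$.
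\end{remark}

Now let $k$ be even. By Theorem \ref{Petersen}, only odd $r$ is of interest. We first pass to a nearly regular spanning subgraph whose degree bound is a power of two. Lemma \ref{Augment} then gives the order of magnitude, and Lemma \ref{Sharp} gives the constant.

\begin{theorem}\label{MainEven}
Let $k\geq2$ be even, and let $r\geq6k$ be odd. Then
\[
\frac1{r^2-3}\leq\delta_k(r)\leq\frac{\min\bigl\{12k,\ 1+28k(k/r)^{1/64}\bigr\}}{(r+1)^2}.
\]
In particular, for fixed even $k$, $r^2\delta_k(r)\to1$ as $r\to\infty$ through odd integers.
\end{theorem}

\begin{proof}
The lower bound is in Remark \ref{Examples}. Let $G$ be a simple $r$-regular graph of order $n$.

\begin{claim}\label{Start}
For every positive even $M\leq2r/3$, the graph $G$ has a spanning subgraph $H$ with $\Delta(H)\leq M$ and $D_M(H)\leq Mn/(r+1)^2$.
\end{claim}

\begin{proof}
Put $f=M$ and $\theta=M/r\leq\frac23$. For disjoint $X,Y$, the identity (\ref{ab}) gives
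\[
\eta=\theta b+(1-\theta)a-o\geq\sum_K\bigl(\theta\,e(K,Y)+(1-\theta)\,e(K,X)-1\bigr),
\]
where $K$ runs over the $f$-odd components. For these $e(K,X)$ is odd. So the term of $K$ is non-negative unless $e(K,X)=1$ and $e(K,Y)=0$, in which case it equals $-\theta$.

Let $N$ be the number of components of the latter kind. Each has $\partial(K)=1$, so it is odd and has at least $r+2$ vertices by Proposition \ref{Size}. Also $|X|\geq N/r$. Thus $n\geq N(r+1)^2/r$, and $-\eta\leq\theta N\leq Mn/(r+1)^2$. The claim follows from Theorem \ref{Tutte}.
\end{proof}

Let $p$ be the power of two with $k\leq p<2k$. Theorem \ref{Petersen} gives $u_k(G)\leq u_p(G)$. Since $2p\leq2r/3$, Claim \ref{Start} with $M=2p$ and Lemma \ref{Augment} yield
\[
u_k(G)\leq\frac{6p\,n}{(r+1)^2}\leq\frac{12k\,n}{(r+1)^2}.
\]
If $r<24k$, then $28(k/r)^{1/64}>12$, and there is nothing more to prove.

Let $r\geq24k$, and let $M$ be the largest power of two not exceeding $2r/3$. Then $M\geq8p$ and $M>r/3$, so
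\[
13p\Bigl(\frac{8p}{M}\Bigr)^{1/64}\leq26k\Bigl(\frac{48k}{r}\Bigr)^{1/64}\leq28k\Bigl(\frac kr\Bigr)^{1/64}.
\]
The remaining bound follows from Claim \ref{Start} and Lemma \ref{Sharp}.
\end{proof}

Theorems \ref{MainEven} and \ref{MainOdd} imply Conjectures \ref{ConjEven} and \ref{ConjOdd}, respectively.

\begin{remark}
The formula $\delta_2(r)=1/(r^2-3)$ does not extend to even $k\geq4$. For odd $r>k$, join each vertex of $K_k$ by bridges to $r-k+1$ copies of $L$, so as to get an $r$-regular graph. No vertex of $K_k$ lies in a $k$-regular subgraph, and hence
\[
\delta_k(r)\geq\frac1{1+(r+2)(r-k+1)}>\frac1{r^2-3}.
\]
We do not know the exact value of $\delta_k(r)$ in this case, nor for odd $k$ with $k<r<2k$.
\end{remark}

\end{document}
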